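# Convergent Adjoint Sensitivity of Multibody Systems Crossing Singular Configurations in a Penalty Formulation

Claude

*Autonomous unpublished manuscript*

## Abstract

*The penalty formulation is attractive for design optimization because it leads to ordinary differential equations that remain solvable with redundant constraints and at singular configurations. Its adjoint gives the gradient of the penalized model, whereas the designer needs the gradient of the constrained mechanism. This study shows that the two can differ by a finite amount however large the penalty factor α is. For a mechanism with two crossing branches, the formulation with constant coefficients converges to a motion with a spurious impact, which is computed explicitly. The main contribution is a formulation in which the frequency coefficient depends on the constraint Jacobian. Its adjoint differs from the existing one by rank-one terms. Under an explicit condition on one constant, its gradients converge to the exact ones through any finite number of transversal singular crossings, with redundant constraints and semidefinite mass matrices allowed. The error is O(α⁻¹ log α), or O(α^(−1/2)) if the running cost depends on accelerations. Both rates are sharp, and the same bounds hold for Hessians and all higher derivatives.*

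## Nomenclature

| Symbol | Meaning |
|---|---|
| $q\in\mathbb R^n$, $\rho\in\mathbb R^p$ | Coordinates and design parameters |
| $M(q,\rho)$, $Q(q,\dot q,t,\rho)$ | Mass matrix and generalized forces |
| $\Phi(q,t,\rho)\in\mathbb R^m$ | Constraints, possibly redundant |
| $d$, $r=n-d$ | Numbers of degrees of freedom and of independent constraints |
| $\alpha$, $\varepsilon=1/\alpha$ | Penalty factor and its inverse |
| $\xi$, $\omega$ | Damping and frequency coefficients |
| $(\cdot)^\circ$ | Value for the exact constrained motion |
| $(\cdot)_*$ | Value for the exact motion at the nominal design $\rho_*$ |
| $(\cdot)_q$, $(\cdot)_\rho$ | Partial derivatives |
| $\lvert\cdot\rvert$ | Euclidean or spectral norm |

## 1 Introduction

Gradient-based design of mechanical systems depends on reliable sensitivities of the dynamic response. When the parameters are many, the adjoint approach, introduced in structural design by Haug and Arora, 1978 [1], is the usual choice.

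The penalty formulation of Bayo, García de Jalón, and Serna, 1988 [2], replaces the constrained equations of motion by an ordinary differential equation (ODE). Its direct sensitivities were obtained by Pagalday and Avello, 1997 [3], and its adjoint by Zhu, Dopico, Sandu, and Sandu, 2014 [4]. The latter work lists robustness at kinematic singularities among the advantages of the formulation, and notes that no rigorous rule is available for its three coefficients. The adjoint was extended to hybrid systems by Corner, Sandu, and Sandu, 2018 [5]. Sensitivities of the index-3 augmented Lagrangian formulation with projections were developed by Dopico and coworkers [6,7]. For full-rank Jacobians, the adjoint of a converged proximal solver is independent of its penalty [8].

Other studies concern the motion itself. Kurdila, Junkins, and Hsu, 1993 [9], gave convergence and stability results for penalty methods. Bayo and Avello, 1994 [10], applied penalty and augmented Lagrangian methods to singular configurations. Ascher and Lin, 1996 [11], and Petzold, Ren, and Maly, 1997 [12], proved convergence results for regularizations of problems with rank-deficient constraints. González, Dopico, Pastorino, and Cuadrado, 2016 [13], observed impact-like forces, energy jumps, and changes of branch in simulations near singularities. No earlier result appears to establish that the computed gradient approaches the exact gradient when a singular configuration is crossed.

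The task of this paper is to obtain such a gradient. Sections 3 and 4 present a modified penalty formulation and its adjoint. Section 5 proves convergence (Theorem 1). Section 6 shows that the formulation of [4] fails to converge for every fixed choice of $\xi$ and $\omega$ (Theorem 2), and that the rates of Theorem 1 cannot be improved.

Two ideas behind the modification are known. Adaptive coefficients for Baumgarte stabilization [14] were proposed by Chang and Nikravesh [15], and coefficients that depend on the proximity of a singularity are standard in inverse kinematics [16]. The contribution here is the particular frequency law and its analysis.

## 2 Design optimization of mechanical systems with singular configurations

The objective function is

$$\psi=w(q_F,\dot q_F,\ddot q_F,\rho)+\int_{t_0}^{t_F}g(q,\dot q,\ddot q,\rho)\,dt, \tag{1}$$

where $w$ and $g$ are $C^\infty$ and the subscript $F$ denotes evaluation at $t_F$. This form covers the generalized reactions $Q-M\ddot q$. Individual multipliers are not used as arguments, since they are not unique with redundant constraints and are generally unbounded at a singularity.

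The following assumptions are made near the nominal motion.

**(A1)** $M$, $Q$, and $\Phi$ are real analytic. $M$ is symmetric positive semidefinite, and $M+\Phi_q^T\Phi_q$ is positive definite along the nominal motion.

**(A2)** The mechanism moves on a smooth branch. That is, $\Phi$ vanishes on an analytic family $\mathcal S(t,\rho)$ of manifolds of dimension $d<n$. The exact motion $q^\circ(t,\rho)$ lies on $\mathcal S$, the vector $M\ddot q^\circ-Q$ is orthogonal to $\mathcal S$, and the initial data are analytic in $\rho$.

**(A3)** The Jacobian $A(t,\rho)=\Phi_q(q^\circ,t,\rho)$ has rank $r$ at $\rho_*$, except at finitely many instants $\tau_j\in(t_0,t_F)$. Near each of them,

$$A=U(t,\rho)\,\mathrm{diag}\big(I_{r-k},\,(t-t_j(\rho))I_k\big)\,V(t,\rho). \tag{2}$$

Here $U\in\mathbb R^{m\times r}$ and $V\in\mathbb R^{r\times n}$ are analytic and of rank $r$. The function $t_j$ is analytic with $t_j(\rho_*)=\tau_j$, and $k\ge1$ may depend on $j$.

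By (A1) and (A2), $q^\circ$ solves a regular analytic ODE on the branch, so it is analytic in $(t,\rho)$. Its cost is denoted by $\psi^\circ$. Assumption (A3) says that rank is lost to first order in time. For $m=r$, it holds whenever the determinant of $A$, restricted to the normal space of the branch, has only simple zeros, all interior. Parameters that destroy the branch are excluded, since the exact cost then need not be differentiable.

The only constant that enters the choice of coefficients is

$$L=\max_j\lvert\dot A(\tau_j,\rho_*)\rvert, \tag{3}$$

with $L=0$ if there are no singular instants. Any bound on $\lvert\dot\Phi_q\rvert$ along the motion is a bound on $L$.

## 3 Description of the multibody formulation

The penalty equations [2], started from the exact initial data, are

$$M\ddot q+\Phi_q^T\lambda=Q,\qquad \lambda=\alpha\big(\ddot\Phi+2\xi\omega\dot\Phi+\omega^2\Phi\big). \tag{4}$$

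Equivalently $\bar M\ddot q=\bar Q$, where

$$\bar M=M+\alpha\Phi_q^T\Phi_q,\qquad \bar Q=Q-\alpha\Phi_q^T\big(\dot\Phi_q\dot q+\dot\Phi_t+2\xi\omega\dot\Phi+\omega^2\Phi\big).$$

In [4], $\xi$ and $\omega$ are constants. Here $\omega$ grows as a singularity is approached.

Let $\sigma_1\ge\sigma_2\ge\cdots$ be the singular values of $\Phi_q$. Let $\pi_i$ be the $i$th elementary symmetric function of their squares, with $\pi_0=1$. By the Cauchy–Binet formula, $\pi_i$ is the sum of the squares of the $i\times i$ minors of $\Phi_q$. Define

$$P(s)=\sum_{i=0}^r\pi_i\,s^{r-i},\qquad \vartheta(q,t,\rho)=\frac{P'(\varepsilon)}{P(\varepsilon)}. \tag{5}$$

This function is positive and analytic. Wherever $\operatorname{rank}\Phi_q\le r$, it equals $\sum_{i\le r}(\varepsilon+\sigma_i^2)^{-1}$. For independent constraints it is simply $\operatorname{tr}(\varepsilon I+\Phi_q\Phi_q^T)^{-1}$.

The proposed coefficients are

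$$\boxed{\ \xi=1,\qquad \omega^2=\omega_0^2+c^2\vartheta,\qquad c>4L\ } \tag{6}$$

with any constant $\omega_0\ge0$. The matrix $\bar M$ and the size of the ODE are unchanged. Neither the singular instants nor the branch must be known in advance. Away from singularities, $\omega$ stays bounded as $\alpha\to\infty$.

## 4 Adjoint sensitivity approach

Write (4) as $\dot{\mathbf y}=\mathbf f(t,\mathbf y,\rho)$ with $\mathbf y=(q,\dot q)$, and let $\psi_\alpha$ be the cost of its solution. The adjoint equations of [4], which hold for any smooth $\mathbf f$, are

$$\dot\mu=-\mathbf f_{\mathbf y}^T(\mu+g_{\dot{\mathbf y}}^T)-g_{\mathbf y}^T,\qquad \mu_F=\big[w_{\mathbf y}^T+\mathbf f_{\mathbf y}^Tw_{\dot{\mathbf y}}^T\big]_F, \tag{7}$$

$$\nabla\psi_\alpha=\big[w_\rho^T+\mathbf f_\rho^Tw_{\dot{\mathbf y}}^T\big]_F+\big[\mathbf y_\rho^T\mu\big]_{t_0}+\int_{t_0}^{t_F}\big[\mathbf f_\rho^T(\mu+g_{\dot{\mathbf y}}^T)+g_\rho^T\big]dt. \tag{8}$$

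With $\bar K=-\bar Q_q$ and $\bar C=-\bar Q_{\dot q}$,

$$\mathbf f_{\mathbf y}=\begin{bmatrix}0&I\\-\bar M^{-1}(\bar K+\bar M_q\ddot q)&-\bar M^{-1}\bar C\end{bmatrix},\qquad \mathbf f_\rho=\begin{bmatrix}0\\\bar M^{-1}(\bar Q_\rho-\bar M_\rho\ddot q)\end{bmatrix}.$$

Let the superscript "fr" denote the derivatives with $\omega$ frozen, as computed in [4]. The chain rule gives

$$\bar K=\bar K^{\rm fr}+\Phi_q^T\lambda_\omega\,\omega_q,\qquad \bar C=\bar C^{\rm fr},\qquad \bar Q_\rho=\bar Q_\rho^{\rm fr}-\Phi_q^T\lambda_\omega\,\omega_\rho, \tag{9}$$

where $\lambda_\omega=2\alpha(\dot\Phi+\omega\Phi)$. Both corrections have rank at most one.

The derivatives of $\omega$ follow from $\delta\omega=c^2\delta\vartheta/(2\omega)$. For independent constraints,

$$\delta\vartheta=-2\operatorname{tr}\big[\Phi_q^T(\varepsilon I+\Phi_q\Phi_q^T)^{-2}\,\delta\Phi_q\big].$$

In general, $\delta\vartheta=\sum_i(\partial\vartheta/\partial\sigma_i)\,u_i^T\,\delta\Phi_q\,v_i$, where $u_i$ and $v_i$ are the singular vectors. The extra work is thus one decomposition of $\Phi_q$ per evaluation. One backward integration still gives the whole gradient.

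## 5 Convergence of the adjoint sensitivities

**Theorem 1.** *Assume (A1)–(A3) and use the coefficients (6). There is a neighborhood of $\rho_*$ in which, for all sufficiently large $\alpha$, the solution of (4) exists on $[t_0,t_F]$. Uniformly in this neighborhood, for each $i=0,1,2,\dots$,*

$$\big\lvert\nabla^i\psi_\alpha-\nabla^i\psi^\circ\big\rvert\le C_i\begin{cases}\alpha^{-1}\log\alpha&\text{if }g\text{ does not depend on }\ddot q,\\ \alpha^{-1/2}&\text{for every cost (1)},\\ \alpha^{-1}&\text{if there are no singular instants.}\end{cases} \tag{10}$$

The case $i=1$ is the error of the adjoint gradient (8). The proof bounds the error of the motion for complex parameters in a ball that is independent of $\alpha$. Cauchy's estimates then bound all its derivatives.

### 5.1 Time and coordinates adapted to the motion

Let $\rho$ be complex with $\lvert\rho-\rho_*\rvert<\eta$, where $\eta$ is small and will be fixed below. Transposes are taken without conjugation.

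The singular instants move with $\rho$, so time is reparametrized. Let $\theta(\tau,\rho)$ be $\tau$ plus the interpolating polynomial that vanishes at $t_0$ and $t_F$ and equals $t_j(\rho)-\tau_j$ at each $\tau_j$. The equations are integrated along $t=\theta(\tau,\rho)$ for real $\tau\in[t_0,t_F]$. Then

$$\theta_\tau=1+O(\eta),\qquad \theta-t_j(\rho)=(\tau-\tau_j)(1+O(\eta)).$$

For real $\rho$ this is an ordinary change of time. Dots denote $d/dt$ and primes denote $d/d\tau$.

Define

$$\ell(\tau)=\Big(\varepsilon+\min_j(\tau-\tau_j)^2\Big)^{1/2},\qquad \Lambda=1+\int_{t_0}^{t_F}\frac{d\tau}{\ell},$$

with $\ell=1$ if there are no singular instants. Direct integration gives

$$\Lambda\le C\log\alpha,\qquad \int\frac{\varepsilon}{\ell^2}\,d\tau\le C\sqrt\varepsilon,\qquad \int\frac{\varepsilon}{\ell^3}\,d\tau\le C. \tag{11}$$

Let $T(t)$ and $N(t)$ be analytic orthonormal bases of the tangent and normal spaces of the nominal branch along the motion. Choose $N$ by parallel transport, so that $N^T\dot N=0$. The branch is a graph $q=q^\circ+T\tilde u+Nh(\tilde u,t,\rho)$ with $h(0,t,\rho)=0$. Introduce error coordinates $e=(u,z)$ by

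$$q=X(e,t,\rho)=q^\circ+T\tilde u+N\big(h(\tilde u,t,\rho)+z\big),\qquad \tilde u=u+\Gamma(t,\rho)z.$$

The exact motion is $e=0$ and the branch is $z=0$. By (A1), $M$ is positive definite on the tangent space. Hence $\Gamma$ can be chosen so that $X_u^TMX_z=0$ at $e=0$.

Multiplying (4) by $X_e^T$ gives

$$M^{uu}\ddot u+M^{uz}\ddot z+F^T\lambda=Q^u,\qquad M^{zu}\ddot u+M^{zz}\ddot z+J^T\lambda=Q^z. \tag{12}$$

The mass blocks are those of $X_e^TMX_e$, and $F=\Phi_qX_u$, $J=\Phi_qX_z$. The forces $Q^u,Q^z$ are analytic in $(e,\dot e,t,\rho)$. Let $B(t,\rho)$ be the value of $J$ at $e=0$. By (A2) and the choice of $\Gamma$,

$$F=O(\lvert z\rvert),\quad J=B+O(\lvert e\rvert),\quad M^{uz}=O(\lvert e\rvert),\quad Q^u=O(\lvert e\rvert+\lvert\dot e\rvert),\quad Q^z=O(1), \tag{13}$$

and $(M^{uu})^{-1}$ is bounded.

Since $A_*T=0$ and $\dot N$ is tangent, $B_*=A_*N$ and $\dot B_*=\dot A_*N$. In particular, $B_*$ has the same first $r$ singular values as $A_*$. From (3),

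$$\lvert\dot A_*\rvert\le L+C\ell,\qquad \lvert\dot B\rvert\le L+C(\ell+\eta). \tag{14}$$

It will be shown that the solution, which starts at $e=\dot e=0$, never leaves the region

$$\lvert u\rvert+\lvert\dot u\rvert\le K_1\varepsilon\Lambda,\qquad \lvert z\rvert+\ell\lvert\dot z\rvert\le K_2\varepsilon. \tag{15}$$

The following conventions are used, all uniformly in $\tau$ and $\rho$:

- $C$ and $O(\cdot)$ are independent of $\alpha$, $\eta$, $K_1$, and $K_2$.
- $C_2$ may depend on $K_2$, but not on $K_1$.
- $o(\cdot)$ refers to $\alpha\to\infty$ with $\eta$, $K_1$, and $K_2$ fixed.

Since $\ell\ge\sqrt\varepsilon$, in (15) one has $\lvert e\rvert=o(\ell)$ and $\lvert\dot e\rvert=o(1)$.

### 5.2 Estimates of the frequency and of the leading matrix

Near $\tau_j$, absorbing a factor $1+O(\eta)$ into $U$ turns (2) into $A=U\Sigma V$. Here $\Sigma=\mathrm{diag}(I,(\tau-\tau_j)I)$ is independent of $\rho$. Away from the singular instants the same form holds with $\Sigma=I$, $U=B$, and $V$ equal to the last $r$ rows of $X_e^{-1}$ at $e=0$.

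With $+$ denoting the pseudoinverse,

$$U=\big(I+(U-U_*)U_*^+\big)U_*,\qquad V=V_*\big(I+V_*^+(V-V_*)\big).$$

The same argument applies to $B=U\Sigma(VX_z)$, because $VX_u=0$ makes $VX_z$ invertible. Therefore, in (15) and for large $\alpha$,

$$\Phi_q=E_1(A_*+\Delta_1)E_2,\qquad J=E_1(B_*+\Delta_2)E_3, \tag{16}$$

where $E_i=I+O(\eta)$ and $\lvert\Delta_i\rvert\le\eta\ell$.

**The frequency.** For $i\le r$, let $d_i=(\varepsilon+\sigma_{i*}^2)^{1/2}$, and put $d_i=d_r$ for $i>r$. By (A3), $d_r$ is comparable to $\ell$. Thus $\sqrt{\vartheta_*}$ and $\omega_*$ are comparable to $1/\ell$.

The $\pi_i$ are invariant under orthogonal transformations, so $A_*$ may be taken diagonal. Row $i$ of $A_*$ is then $O(d_i)$, and row $i$ of $\Delta_1$ is $O(\eta d_i)$. By multilinearity and the Cauchy–Binet formula, every minor of order $i\le r$ of $\Phi_q$ is $O(d_1\cdots d_i)$. It differs from the corresponding minor of $A_*$ by $O(\eta\,d_1\cdots d_i)$. Hence

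$$\lvert\pi_i-\pi_{i*}\rvert\le C\eta\,(d_1\cdots d_i)^2.$$

Now $\varepsilon\le d_i^2$, $P_*(\varepsilon)=(d_1\cdots d_r)^2$, and $P_*'(\varepsilon)\ge(d_1\cdots d_{r-1})^2$. The numerator and denominator in (5) therefore have relative errors $O(\eta)$, and

$$\omega=\omega_*(1+O(\eta)). \tag{17}$$

In particular, $\omega$ is holomorphic in the region considered.

Singular values are Lipschitz with $\lvert\sigma_{i*}'\rvert\le\lvert\dot A_*\rvert$. It follows that $\lvert\vartheta_*'\rvert\le2\lvert\dot A_*\rvert\vartheta_*^{3/2}$. Setting $\nu=L\sqrt{\vartheta_*}$ and using (14),

$$\lvert\omega_*'\rvert/\omega_*\le\nu+C,\qquad \omega_*-4\nu\ge(c-4L)\sqrt{\vartheta_*}. \tag{18}$$

**The leading matrix.** Let $G=\varepsilon M^{zz}+J^TJ$ and $H=(\varepsilon I+B_*^TB_*)^{1/2}$. Then $\lvert H^{-1}\rvert\le C/\ell$, and both $\sqrt\varepsilon H^{-1}$ and $B_*H^{-1}$ have norm at most one.

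By (A1), $M^{zz}_*+B_*^TB_*$ is positive definite. Hence $H^{-1}G_*H^{-1}$ is bounded and uniformly positive definite. Equation (16) gives

$$JE_3^{-1}H^{-1}=B_*H^{-1}+O(\eta),\qquad H^{-1}E_3^{-T}GE_3^{-1}H^{-1}=H^{-1}G_*H^{-1}+O(\eta).$$

For small $\eta$, $G$ is therefore invertible, and

$$\lvert G^{-1}\rvert\le C\ell^{-2},\qquad \lvert G^{-1}J^T\rvert\le C\ell^{-1},\qquad \lvert JG^{-1}J^T\rvert\le C. \tag{19}$$

The same two relations give $G^{-1}J^T=G_*^{-1}B_*^T+O(\eta/\ell)$. Moreover,

$$G_*^{-1}B_*^T=\big[I+\varepsilon G_*^{-1}(I-M_*^{zz})\big]H^{-2}B_*^T,\qquad \lvert H^{-2}B_*^T\rvert\le\sqrt{\vartheta_*}.$$

Combining these with (14),

$$\lvert G^{-1}J^T\dot B\rvert\le\nu+C\chi,\qquad \chi=1+\frac\eta\ell+\frac{\varepsilon}{\ell^3}. \tag{20}$$

### 5.3 Error along the branch

Put $s=2\omega\dot z+\omega^2z$ and $a=\ddot z+s$. In the new coordinates, $\Phi$ is $Bz$ plus an analytic remainder of second order in $e$. Substituting in (4),

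$$\varepsilon\lambda=F\ddot u+Ja+b,\qquad b=2\dot B(\dot z+\omega z)+\ddot Bz+O\big((\lvert e\rvert/\ell+\lvert\dot e\rvert)^2\big). \tag{21}$$

In (15), the last term is at most a $K$-dependent multiple of $\varepsilon^2\Lambda^2/\ell^2$, which is $o(\varepsilon/\ell)$. The second equation in (12) becomes

$$Ga=-J^Tb+\varepsilon(Q^z+M^{zz}s)-(J^TF+\varepsilon M^{zu})\ddot u. \tag{22}$$

For large $\alpha$, (13) and (15) give

$$\lvert s\rvert\le C_2\frac{\varepsilon}{\ell^2}\le C_2,\qquad \lvert b\rvert\le C_2\frac\varepsilon\ell,\qquad \lvert F\rvert\le C_2\varepsilon,\qquad \lvert M^{zu}\rvert\le\ell.$$

Apply $G^{-1}$ and $JG^{-1}$ to (22), and use (19) and (21). This yields

$$\lvert\ddot z\rvert\le C_2\Big(\frac{\varepsilon}{\ell^2}+\frac\varepsilon\ell\lvert\ddot u\rvert\Big),\qquad \lvert\lambda\rvert\le C_2\Big(\frac1\ell+\lvert\ddot u\rvert\Big). \tag{23}$$

No assumption that $m=r$ has been used. Inserting (23) in the first equation of (12),

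$$\lvert\ddot u\rvert\le C_2\Big(\lvert u\rvert+\lvert\dot u\rvert+\frac\varepsilon\ell\Big)+C_2\varepsilon\lvert\ddot u\rvert. \tag{24}$$

The last term is absorbed for large $\alpha$. The same calculation with $Q^u$, $Q^z$, $s$, and $b$ set to zero gives $\ddot u=0$ and $\ddot z=0$. Thus $\bar M$ is invertible throughout (15), and the ODE is well defined and holomorphic there.

Gronwall's inequality applied to (24) gives

$$\lvert u\rvert+\lvert\dot u\rvert\le C_2\,\varepsilon\Lambda,\qquad \lvert\ddot u\rvert\le C_2(\varepsilon\Lambda+\varepsilon/\ell)=o(1). \tag{25}$$

### 5.4 Error normal to the branch

Define

$$\zeta=z+\dot z/\omega_*,\qquad W=\lvert z\rvert+4\lvert\zeta\rvert,\qquad \tilde a=\ddot z+2\omega_*\dot z+\omega_*^2z.$$

By (17),

$$\dot z+\omega z=\omega_*\zeta+O(\eta\omega_*W),\qquad \lvert s\rvert\le C\omega_*^2W,\qquad \tilde a=a+O(\eta\omega_*^2W).$$

Solve (22) for $a$. The term $2\dot B(\dot z+\omega z)$ of $b$ is bounded with (20). The terms containing $\ddot Bz$ and $s$ contribute at most $C\omega_*W$ and $C\omega_*(\varepsilon/\ell^3)W$. By (19) and (25), all the others contribute at most $C\varepsilon/\ell^2$ for large $\alpha$. Hence

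$$\lvert\tilde a\rvert/\omega_*\le2\nu\lvert\zeta\rvert+C\chi W+C\varepsilon/\ell. \tag{26}$$

The variables $z$ and $\zeta$ satisfy the identities

$$z'=\theta_\tau\,\omega_*(\zeta-z),\qquad \zeta'=\theta_\tau\Big(\frac{\tilde a}{\omega_*}-\omega_*\zeta\Big)-\frac{\omega_*'}{\omega_*}(\zeta-z).$$

Using (18) and (26), for almost every $\tau$,

$$\lvert z\rvert'\le-\omega_*\lvert z\rvert+\omega_*\lvert\zeta\rvert+C\chi W,$$

$$\lvert\zeta\rvert'\le-(\omega_*-3\nu)\lvert\zeta\rvert+\nu\lvert z\rvert+C\chi W+C\varepsilon/\ell.$$

Adding four times the second inequality to the first,

$$W'\le-(\omega_*-4\nu)\big(\lvert z\rvert+3\lvert\zeta\rvert\big)+C\chi W+C\varepsilon/\ell. \tag{27}$$

This is where the condition $c>4L$ is used. By (18), the first term is at most $-2\delta W/\ell$ for some $\delta>0$ independent of $\alpha$ and $\eta$. Fix $\eta$ so small that $C\eta\le\delta$. Then

$$W'\le\frac{-\delta W+C\varepsilon}{\ell}+C\Big(1+\frac{\varepsilon}{\ell^3}\Big)W,\qquad W(t_0)=0.$$

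The function $W\exp\big(-C\int_{t_0}^\tau(1+\varepsilon/\ell^3)\big)$ cannot increase while it exceeds $C\varepsilon/\delta$. By (11), the exponent is bounded independently of $\alpha$. Therefore

$$\lvert z\rvert+\ell\lvert\dot z\rvert\le C_0\varepsilon, \tag{28}$$

with $C_0$ independent of $K_1$ and $K_2$.

Choose $K_2=2C_0$, and then $K_1=2C_2$ with $C_2$ from (25). For large $\alpha$, (25) and (28) keep the solution strictly inside (15). It therefore exists on the whole interval and is holomorphic in $\rho$.

### 5.5 Error of the gradient and of the optimal design

From (23), (25), and (28), at $t=\theta(\tau,\rho)$,

$$\lvert q-q^\circ\rvert\le C\varepsilon\Lambda,\qquad \lvert\dot q-\dot q^\circ\rvert\le C\Big(\varepsilon\Lambda+\frac\varepsilon\ell\Big),\qquad \lvert\ddot q-\ddot q^\circ\rvert\le C\Big(\varepsilon\Lambda+\frac{\varepsilon}{\ell^2}\Big). \tag{29}$$

The right-hand sides do not depend on $\rho$. By Cauchy's estimates, every $\rho$-derivative of these differences at fixed $\tau$ satisfies the same bounds for $\lvert\rho-\rho_*\rvert\le\eta/2$, with constants depending on its order. In particular, all these derivatives are bounded uniformly in $\alpha$.

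For real $\rho$, write the integral in (1) as $\int g\,\theta_\tau\,d\tau$ and differentiate $i$ times. By the chain rule, the error of the integrand is bounded by a constant times the bounds in (29). The last bound is needed only if $g$ depends on $\ddot q$. Integration with (11) gives $O(\varepsilon\Lambda)$ without that bound and $O(\sqrt\varepsilon)$ with it.

The terminal term has error $O(\varepsilon\Lambda)$, because $\ell(t_F)$ is bounded below. Without singular instants, $\ell=1$ and $\Lambda$ is constant. This proves Theorem 1. ∎

The theorem also controls the result of the optimization. Suppose that $\rho_*$ is a local minimizer of $\psi^\circ$ with positive definite Hessian. By (10) with $i=2$, $\psi_\alpha$ is uniformly strongly convex on a fixed ball around $\rho_*$ for large $\alpha$. By (10) with $i=1$, its unique minimizer in that ball differs from $\rho_*$ by at most a constant times the rate in (10).

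## 6 Sensitivity analysis of a mechanism with two crossing branches

Consider a unit mass guided by two crossing slots and loaded by a constant lateral force $\rho$. Symbols introduced in this section are local to it. The data are

$$q=(x,y),\qquad M=I,\qquad Q=(0,\rho),\qquad \Phi=xy,\qquad t\in[-1,1],$$

with $q(-1)=(-1,0)$ and $\dot q(-1)=(1,0)$. The exact motion is $x=t$, $y=0$ for every $\rho$. Assumptions (A1)–(A3) hold with $L=1$.

With $D=\varepsilon+x^2+y^2$, Eqn. (4) reads

$$\ddot x=-\lambda y,\qquad \ddot y=\rho-\lambda x,\qquad D\lambda=2\dot x\dot y+\rho x+2\xi\omega\dot\Phi+\omega^2\Phi. \tag{30}$$

### 6.1 Constant coefficients

Fix $\xi,\omega\ge0$. Let $h$ solve $\ddot h+2\xi\omega\dot h+\omega^2h=0$ with $h(0)=0$ and $\dot h(0)=1$. Define

$$\gamma=\int_0^1\frac{h(s)}{s}\,ds,\qquad \beta(\kappa)=\frac12\int_{-\infty}^{\infty}\Big[\frac1{\sqrt{1-\kappa\operatorname{sech}s}}-\frac1{\sqrt{1+\kappa\operatorname{sech}s}}\Big]ds.$$

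The constant $\gamma$ is positive, because either $h>0$ or $h(s)/s$ is a sine times a positive decreasing weight. The function $\beta$ is odd and strictly increasing on $(-1,1)$. It satisfies $\beta=\pi\kappa/2+O(\kappa^3)$ and tends to infinity as $\kappa\to1$.

**Theorem 2.** *Let $\kappa=2\gamma\rho$ satisfy $\lvert\kappa\rvert<1$. For $0<t\le1$, the solution of (30) with constant coefficients satisfies*

$$\lim_{\alpha\to\infty}x(t)=t\operatorname{sech}\beta(\kappa),\qquad \lim_{\alpha\to\infty}y(t)=0. \tag{31}$$

At the scale $\sqrt\varepsilon$, the leading terms of (30) describe geodesics on a hyperbolic paraboloid. The proof uses Joachimsthal's classical integral for such geodesics and Jacobi's separation of variables.

Set

$$E=\dot x^2+\dot y^2+\alpha\dot\Phi^2,\qquad J=2\alpha D\dot x\dot y.$$

Differentiation with (30) gives

$$\frac d{dt}\big(E+\alpha\omega^2\Phi^2\big)=2\rho\dot y-4\xi\omega\alpha\dot\Phi^2,$$

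$$\varepsilon\dot J=2\rho\dot xD-\dot D\big(\rho x+2\xi\omega\dot\Phi+\omega^2\Phi\big).$$

The first identity bounds $E$ on $[-1,1]$, so the solution exists there. Together, the two identities give

$$\lvert\dot x\rvert+\lvert\dot y\rvert\le C,\qquad \lvert\Phi\rvert+\lvert\dot\Phi\rvert\le C\sqrt\varepsilon,\qquad \lvert\dot E\rvert\le C,\qquad \lvert\dot J\rvert\le C\alpha D. \tag{32}$$

The interval is split at $-T_1$ and $T_2$, where $T_1=\varepsilon^{2/5}$ and $T_2=\varepsilon^{3/8}$.

**Approach, $-1\le t\le-T_1$.** The function $Z=\alpha\Phi$ equals $\int_{-1}^th(t-s)\lambda(s)\,ds$. Let $Z_0$ be the same integral with $\lambda(s)$ replaced by $\rho/s$. Since $\lvert h(s)\rvert\le s$ and $\lvert\dot h\rvert\le1$, both $Z_0$ and $t\dot Z_0$ are bounded. As $t\to0^-$, $Z_0\to-\gamma\rho$ and $t\dot Z_0\to0$.

Consider the maximal initial interval on which

$$\lvert x-t\rvert\le\lvert t\rvert/2,\qquad \lvert\dot x-1\rvert\le1,\qquad \lvert Z-Z_0\rvert+\lvert t\rvert\,\lvert\dot Z-\dot Z_0\rvert\le1. \tag{33}$$

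There, $y=\varepsilon Z/x=O(\varepsilon/\lvert t\rvert)$ and $\dot y=O(\varepsilon/t^2)$. Equation (30) gives

$$\lambda=\rho/x+O(\varepsilon/t^4),\qquad \ddot x=O(\varepsilon/t^2+\varepsilon^2/\lvert t\rvert^5).$$

Integration gives $\dot x-1=O(\varepsilon^{2/5})$ and $x-t=O(\varepsilon^{4/5})$. Thus $\lambda=\rho/t+O(\varepsilon^{1/5}/t^2)$, and the last quantity in (33) is $O(\varepsilon^{1/5}\log\alpha)$.

All three inequalities improve strictly, so they hold up to $-T_1$. At that time,

$$E\to1,\qquad J=2\dot x\,\frac D{x^2}\,(x\dot Z-\dot xZ)\to2\gamma\rho=\kappa.$$

**Crossing, $-T_1\le t\le T_2$.** Here $D\le CT_2^2$. By (32), $J$ changes by $O(\alpha T_2^3)=O(\varepsilon^{1/8})$ and $E$ changes by $O(T_2)$. Hence $E\to1$ and $k(t)=J/E\to\kappa$ uniformly.

Substitute $x=\sqrt\varepsilon\sinh a$, $y=\sqrt\varepsilon\sinh b$, and $s_\pm=a\pm b$. Then

$$E=\tfrac\varepsilon2\cosh a\cosh b\,\big(\dot s_+^2\cosh s_++\dot s_-^2\cosh s_-\big),$$

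$$J=\tfrac\varepsilon2\cosh a\cosh b\,\cosh s_+\cosh s_-\,\big(\dot s_+^2-\dot s_-^2\big).$$

Since $\cosh s_++\cosh s_-=2\cosh a\cosh b$, these are equivalent to

$$\varepsilon\cosh^2a\,\cosh^2b\;\dot s_\pm^2=E\,(1\pm k\operatorname{sech}s_\pm). \tag{34}$$

At $-T_1$, the preceding estimates give $b\to0$, $s_\pm\to-\infty$, and $\dot s_\pm>0$. Because $\lvert\kappa\rvert<1$, Eqn. (34) keeps both $\dot s_\pm$ positive. Therefore

$$\frac{ds_+}{\sqrt{1+k\operatorname{sech}s_+}}=\frac{ds_-}{\sqrt{1-k\operatorname{sech}s_-}}.$$

As $2b=s_+-s_-$, this gives

$$2\,db=\big[1-(1+k\operatorname{sech}s_+)^{-1/2}\big]ds_++\big[(1-k\operatorname{sech}s_-)^{-1/2}-1\big]ds_-. \tag{35}$$

The brackets are bounded by $C\operatorname{sech}s_\pm$, so $b$ is bounded. Equation (34) also gives

$$\dot x=\frac{\sqrt E}{2\cosh b}\Big(\sqrt{1+k\operatorname{sech}s_+}+\sqrt{1-k\operatorname{sech}s_-}\Big),$$

which is bounded below by a positive constant. Since $T_1=o(T_2)$, $x(T_2)$ is comparable to $T_2$, and $s_\pm(T_2)\to+\infty$. Dominated convergence in (35) yields

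$$b(T_2)\to\beta(\kappa),\qquad \dot x(T_2)\to\operatorname{sech}\beta(\kappa).$$

**Departure, $T_2\le t\le1$.** As long as $\dot x\ge\frac12\operatorname{sech}\beta$, $x$ is comparable to $t$. Since $\Phi(T_2)=O(\sqrt\varepsilon\,T_2)$, Eqn. (32) gives $\Phi=O(\sqrt\varepsilon\,t)$. Hence $y=O(\sqrt\varepsilon)$ and $\dot y=O(\sqrt\varepsilon/t)$. By (30),

$$\lambda=O(\sqrt\varepsilon/t^3+1/t),\qquad \int_{T_2}^t\lvert\ddot x\rvert\,dt\le C\big(\varepsilon/T_2^2+\sqrt\varepsilon\log\alpha\big)\to0.$$

The lower bound on $\dot x$ therefore persists up to $t=1$, and (31) follows. ∎

The mass thus loses a finite part of its speed at the crossing, although the constraint violation tends to zero. As $\lvert\kappa\rvert\to1$, the limiting motion is brought to rest.

For the cost $\psi=x(1)$, the exact gradient is zero. For any $0\le\rho_1<\rho_2<1/(2\gamma)$, however, the adjoint gradient of [4] satisfies

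$$\lim_{\alpha\to\infty}\int_{\rho_1}^{\rho_2}\frac{d\psi_\alpha}{d\rho}\,d\rho=\operatorname{sech}\beta(2\gamma\rho_2)-\operatorname{sech}\beta(2\gamma\rho_1)<0. \tag{36}$$

It therefore fails to converge to the exact gradient, even in the mean, on every such interval.

For critical damping, $\gamma=(1-e^{-\omega})/\omega$, and the limiting loss of speed is asymptotic to $\pi^2\rho^2/(2\omega^2)$ for large $\omega$. A constant frequency reduces this error only by stiffening the whole motion. With (6), $\int\omega\,dt$ is only $O(\log\alpha)$, by (11) and (17).

### 6.2 Variable frequency and sharpness of the rates

Now use (6), so that $\omega^2=\omega_0^2+c^2/D$ with $c>4$. In the notation of Section 5, $u=x-t$, $z=y$, and $\ell^2=\varepsilon+t^2$. In particular $\lvert\lambda\rvert\le C/\ell$.

**A cost without accelerations.** Take $\psi=\dot x(1)$. Consider any sequence $\alpha\to\infty$ and scales $\delta$ with $\sqrt\varepsilon\ll\delta\ll1$. Put $Y(s)=\alpha y(\delta s)$.

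By (23) and (28), $Y$ is uniformly bounded, and its first two derivatives are bounded on compact subsets of $s\ne0$. On those sets, $\delta\omega\to c/\lvert s\rvert$. Also $\delta\lambda\to\rho/s$, because $\lambda x=\rho-\ddot y$ and $\ddot y\to0$. Every subsequential limit of $Y$ is therefore a bounded solution, on each half-line, of

$$(sY)''+\frac{2c}{\lvert s\rvert}(sY)'+\frac{c^2}{s}Y=\frac\rho s.$$

The homogeneous solutions are combinations of $Y=\lvert s\rvert^{\nu-1}$, where

- for $s<0$, $\nu^2-(1+2c)\nu+c^2=0$, and both roots exceed one;
- for $s>0$, $\nu^2+(2c-1)\nu+c^2=0$, and both roots have real part less than one.

No nonzero combination is bounded on its half-line. Hence the limit is the constant $Y=\rho/(c^2+2c\operatorname{sgn}s)$.

It follows that $\alpha t\lambda y$ is uniformly close to $\rho^2/(c^2+2c\operatorname{sgn}t)$ on $K\sqrt\varepsilon\le\lvert t\rvert\le1/K$, when $K$ and $\alpha$ are large. The remaining times contribute $O(\log K)$ to $\int\alpha\lambda y\,dt$. Integrating $\ddot x=-\lambda y$,

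$$\lim_{\alpha\to\infty}\frac{\alpha}{\log\alpha}(\psi_\alpha-\psi^\circ)=\frac{\rho^2}2\Big(\frac1{c^2-2c}-\frac1{c^2+2c}\Big)=\frac{2\rho^2}{c(c^2-4)}.$$

By Theorem 1, the second $\rho$-derivative of the scaled error is locally bounded, uniformly in $\alpha$. The limit may therefore be differentiated:

$$\frac{d\psi_\alpha}{d\rho}-\frac{d\psi^\circ}{d\rho}=\Big(\frac{4\rho}{c(c^2-4)}+o(1)\Big)\frac{\log\alpha}{\alpha}. \tag{37}$$

The first rate in (10), including its logarithm, is attained.

**A cost with accelerations.** Take $\psi=\int\ddot y^2dt$, for which $\psi^\circ=0$, and fix $\rho\ne0$. One has $\lvert\lambda\rvert\le C/\sqrt\varepsilon$ and $x=t+o(\sqrt\varepsilon)$. Hence $\lvert\ddot y\rvert=\lvert\rho-\lambda x\rvert\ge\lvert\rho\rvert/2$ on an interval of length proportional to $\sqrt\varepsilon$.

Thus $\psi_\alpha(\rho)\ge c_1\alpha^{-1/2}$ for some $c_1>0$, whereas $\psi_\alpha(0)=0$. By the mean value theorem, the gradient error is at least $c_1\alpha^{-1/2}/\lvert\rho\rvert$ somewhere between $0$ and $\rho$. The second rate in (10) is also attained.

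## 7 Conclusions

Solvability of the penalty equations at a singular configuration does not make their sensitivities correct. With constant coefficients, the crossing can produce an error in the motion and in the adjoint gradient that does not vanish as the penalty factor increases.

The frequency law (6) removes this error and changes the adjoint only by the rank-one terms (9). For $c>4L$, the cost, gradient, Hessian, and nondegenerate optimal designs converge to those of the constrained mechanism. The rates for the cost and gradient are sharp.

The analysis covers analytic models with first-order loss of rank and concerns the equations in continuous time. Time discretization, impacts, and tangential contact with the singular set are not treated, and no simulations are reported. The constant 4 in (6) is sufficient and is not claimed to be optimal. Theorem 2 applies to formulation (4), and makes no claim about iterated augmented Lagrangian methods.
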